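# Matrix Extension with Symmetry in Two Variables and Its Application to Filter Banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhuang proved that every $r\times s$ paraunitary matrix of univariate Laurent polynomials with compatible symmetry extends to a square matrix of the same kind. We solve the corresponding problem in two variables, over $\mathbb R$ and over $\mathbb C$. The symmetry pattern determines an integer $\kappa\le s-r$, and a symmetric extension exists whenever $\kappa<s-r$. When $\kappa=s-r$, we give a necessary and sufficient condition for existence, and we show that the extension is essentially unique and obeys the Han–Zhuang support bound. We determine exactly the patterns for which extension is always possible. An explicit row of length five shows that the unrestricted statement fails in two or more variables. As an application, every symmetric orthogonal low-pass filter on $\mathbb Z^2$, of any multiplicity, has symmetric high-pass filters if the dilation matrix is scalar or has determinant of modulus at least five.

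## 1. Introduction and Main Results

Deriving the high-pass filters of an orthogonal filter bank from its low-pass filter amounts to completing some orthonormal rows of Laurent polynomials to a square paraunitary matrix. In image processing one wants to do this in two variables while keeping every filter symmetric or antisymmetric. We first fix the notation needed to state this problem.

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put
$$\mathcal R=\mathbb F[z^{\pm1},w^{\pm1}],\qquad \mathcal A=\mathbb F(w)[z^{\pm1}].$$
Thus elements of $\mathcal A$ may have denominators in $w$. For a matrix $X$ over $\mathcal A$, let $\bar X$ be obtained by conjugating the coefficients, and set
$$X^\sigma(z,w)=X(1/z,1/w),\qquad X^*=(\bar X^\sigma)^T .$$
We call $X$ *paraunitary* if $XX^*=I$, even when $X$ is not square.

A *pattern* is a diagonal matrix whose diagonal entries are signed monomials $\pm z^iw^j$. It is *normalized* if all exponents lie in $\{0,1\}$. A matrix $X$ has *type* $(D,D')$ if
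$$DX=X^\sigma D'.$$
This is the compatible symmetry of [2]: the $(j,k)$ entry satisfies $X_{jk}=(d'_k/d_j)X_{jk}^\sigma$.

The *index* $\operatorname{ind}D$ is the trace of $D$ reduced modulo $z^2-1$ and $w^2-1$. It is an integer combination of $1,z,w,zw$, and $\|\cdot\|$ denotes the sum of the absolute values of the four coefficients. We call $D$ *reduced* if $\|\operatorname{ind}D\|$ equals the size of $D$. Equivalently, entries of $D$ whose exponents agree modulo $2$ have the same sign.

Let $1\le r\le s$, and let $P$ be an $r\times s$ paraunitary matrix of type $(D_1,D_2)$. A *symmetric extension* of $P$ is an $s\times s$ paraunitary matrix
$$P_e=\begin{bmatrix}P\\ Q\end{bmatrix}\quad\text{of type }(D_1\oplus D_3,\,D_2)$$
for some pattern $D_3$. Its entries must lie in $\mathcal R$, unless we say "over $\mathcal A$". Put
$$\kappa=\|\operatorname{ind}D_2-\operatorname{ind}D_1\|.$$

**Theorem 1.** *Let $D_1,D_2$ be patterns of sizes $r\le s$. A paraunitary matrix over $\mathcal R$ of type $(D_1,D_2)$ exists if and only if $\kappa\le s-r$. In that case, every such matrix has a symmetric extension if and only if at least one of the following holds:*

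(a) *$\kappa<s-r$;*

(b) *$D_2$ is reduced;*

(c) *$s-r\le1$, or $\mathbb F=\mathbb R$ and $s-r=2$.*

Extension can therefore fail only when $\kappa=s-r$. The next theorem settles this case for each individual matrix. For a nonzero Laurent polynomial $f$ with symmetry, let $\mathcal N(f)$ be the convex hull of its coefficient support, translated so that its center is the origin. Put $\mathcal N(0)=\{0\}$.

**Theorem 2.** *Let $P$ be a paraunitary matrix over $\mathcal R$ of type $(D_1,D_2)$ with $\kappa=s-r$. Take any symmetric extension of $P$ over $\mathcal A$ with $D_3$ normalized; one is constructed in Section 2. For $c=0,1$, let $Q_c$ consist of the rows of $Q$ whose entry in $D_3$ has $z$-exponent $c$.*

1. *$P$ has a symmetric extension if and only if both matrices*
$$K_c(z,w)=Q_c^*(1,w)\,Q_c(z,w),\qquad c=0,1,$$
*have entries in $\mathcal R$. (An empty $Q_c$ gives $K_c=0$.)*
2. *Two symmetric extensions with normalized $D_3$ differ by a constant unitary matrix acting on the last $s-r$ rows.*
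3. *Every symmetric extension satisfies*
$$\mathcal N([P_e]_{jk})\subseteq\operatorname{conv}\bigcup_{i=1}^r\mathcal N(P_{ik}),\qquad 1\le j,k\le s.\tag{1.1}$$

In one variable, extension without symmetry was treated by Lawton, Lee and Shen [7], and symmetric extension of one row by Petukhov [9] and Han [1]. Han and Zhuang [2] solved the symmetric problem for all $r$, with the support bound of which (1.1) is the bivariate form. Their work was carried over to general subfields of $\mathbb C$ in [3] and to biorthogonal pairs in [14].

The multivariate symmetric constructions known to us cover special situations. Riemenschneider and Shen [10] treat one dyadic refinable function in dimension at most three. Stanhill and Zeevi [12] treat factorable filter banks. Krivoshein [5] constructs symmetric systems that need not be orthonormal. In band theory, Schindler and Bernevig [11] proved a no-go theorem for twofold rotation symmetry that corresponds to the inequality $\kappa\le s-r$. Their "mobile clusters" are the pairs $\operatorname{diag}(d,-d)$ used below.

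Our main contribution is the existence of an extension under (a), for arbitrary $r$, $s$ and support, together with the proof that the list (a)–(c) is complete. We first allow denominators in one variable, as in two-variable spectral factorization [6], and adapt the support reduction of [2]. We then remove the denominators by an argument modeled on strong approximation and neighboring lattices for quadratic forms, due to Eichler and Kneser [4]. The counterexamples are in the spirit of Parimala's nonextended definite forms [8]. We obtain no support estimate in case (a), where (1.1) can fail. We also do not classify patterns in three or more variables.

Section 2 gives the construction. Section 3 contains the application to filter banks and the examples. Section 4 proves the key local statement and the two theorems.

## 2. A Construction for Matrix Extension with Symmetry

The construction has three steps.

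1. **Initialization.** Bring the patterns to a standard form.
2. **Support reduction.** Shorten the support in $z$ to obtain a symmetric extension over $\mathcal A$.
3. **Pole removal.** If $\kappa<s-r$, cancel the poles of $Q$ by multiplying on the left by symmetric paraunitary matrices. If $\kappa=s-r$, apply Theorem 2.

### 2.1. Initialization

Let $J=\begin{bmatrix}0&1\\1&0\end{bmatrix}$ and $\Delta_0=\operatorname{diag}(1,-1)$. A *block pattern* is, up to reordering the coordinates, a direct sum of a pattern and blocks $dJ$, with $d$ a signed monomial. Type and index are defined as before.

Matrices of types $(D,D')$ and $(D',D'')$ have a product of type $(D,D'')$. If $X$ has type $(D,D')$, then $X^*$ has type $(D',D)$ and
$$X^*=D'^{-1}\bar X^TD.\tag{2.1}$$
A *pole* of a matrix over $\mathcal A$ is a point $\omega\in\mathbb C\setminus\{0\}$ at which the coefficient of some power of $z$ has a pole. A matrix without poles has entries in $\mathcal R$.

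**Lemma 2.1.** *Let $D,D'$ be block patterns.*

1. *If they have the same size and index, there is a square paraunitary matrix of type $(D,D')$ over $\mathbb R[z^{\pm1},w^{\pm1}]$.*
2. *A paraunitary matrix over $\mathcal A$ has no pole on the unit circle. If it is square and has type $(D,D')$, then $\operatorname{ind}D=\operatorname{ind}D'$.*

*Proof.* (1) Call $D,D'$ equivalent if such a matrix exists. Permutation matrices reorder the coordinates, and a monomial $m$ has type $(d,dm^2)$. For a signed monomial $m$, the matrix
$$H_m=\frac1{\sqrt2}\begin{bmatrix}1&1\\ m&-m\end{bmatrix}$$
has type $(dJ,dm\Delta_0)$. Hence every $dJ$ and every $d\Delta_0$ is equivalent to $J$. So $D$ is equivalent to a direct sum of copies of $J$ and a normalized reduced pattern. The latter is determined, up to order, by the index.

(2) On $|w|=1$, off a finite set, the coefficients of the powers of $z$ have modulus at most $1$. This excludes poles there. In the square case, $D$ and $D'$ are similar at each point of $\{\pm1\}^2$. The traces at these four points determine the index. ∎

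For $f\ne0$, let $\operatorname{len}f$ be the highest exponent of $z$ in $f$ minus the lowest.

We use leading terms in two senses. On $\mathcal A$, take the highest power of $z$, and then the highest power of $w$ in the expansion at $w=\infty$. On $\mathcal R$, we may instead order exponents by a linear form with rationally independent coefficients. In either sense:

> **(N)** If $f_j^\sigma=d_jf_j$ and $\operatorname{diag}(d_j)$ is reduced, the leading terms of the nonzero summands of $\sum_jf_j^*f_j$ cannot cancel.

Indeed, if $f_j$ has leading term $\lambda m$, with $m$ a monomial, then $f_j^*f_j=d_j\bar f_jf_j$ has leading term $|\lambda|^2m^2d_j$. Two such terms with the same exponent have the same sign.

**Lemma 2.2.** *Let $X$ be paraunitary over $\mathcal A$ of type $(D',D)$, where both patterns are normalized and $D$ is reduced. Then $X$ is independent of $z$, and $X_{jk}=0$ unless $d'_j$ and $d_k$ have the same $z$-exponent. If $X$ has entries in $\mathcal R$, then $X$ is constant, and $X_{jk}=0$ unless $d'_j=d_k$.*

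*Proof.* Apply (N) to $\sum_kX_{jk}X_{jk}^*=1$. It shows that each nonzero entry has length zero, so $X_{jk}=z^i\varphi(w)$. Symmetry gives $2i=\deg_zd_k-\deg_zd'_j\in\{0,\pm1\}$, whence $i=0$. For the last assertion, also interchange $z$ and $w$. ∎

### 2.2. Support Reduction

**Proposition 2.3.** *Every paraunitary $P$ over $\mathcal A$ of type $(D_1,D_2)$ has a symmetric extension over $\mathcal A$. If $P,D_1,D_2$ are independent of $z$, the extension and its pattern can be chosen so too.*

*Proof.* If $U$ extends the first row of $P$, then $PU^*=1\oplus P'$. An extension $P'_e$ of $P'$ gives the extension $(1\oplus P'_e)U$ of $P$. By induction it suffices to treat one row $p$. We may assume that its type is $(1,D)$. We may also multiply $p$ on the right by square paraunitary matrices of type $(D,D')$.

*Suppose first that $p$ and $D$ are independent of $z$.* By Lemma 2.1(2), the rows $p(\pm1)$ are defined. They are unit vectors with $p(\pm1)=p(\pm1)D(\pm1)$. Thus $D$ has an entry equal to $1$ at $w=1$, and an entry equal to $1$ at $w=-1$. It therefore contains either an entry $w^{2i}$ or two entries $w^{2i+1},-w^{2j+1}$. The matrices in the proof of Lemma 2.1, which here do not involve $z$, let us arrange $d_1=1$.

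Let $e=(1,0,\dots,0)$. If $p=e$, we are done. Otherwise put $v=p-e$ and $\lambda=pv^*=1-p_1$. Then $vv^*=\lambda+\lambda^*\ne0$ and $\lambda^\sigma=\lambda$. Hence $W=I-v^*v/\lambda$ is paraunitary of type $(D,D)$. Since $pW=e$, the matrix $W^*$ extends $p$.

*In general, use induction on the largest length $\ell$ of a nonzero entry of $p$.* The $z$-support of $p_k$ is symmetric about $\frac12\deg_zd_k$. After shifting and permuting columns, we have
$$p=(p',p''),\qquad D=z^\ell\Delta\oplus z^{\ell-1}\Delta',$$
with $\Delta,\Delta'$ independent of $z$. Here $p'$ is supported in $[0,\ell]$ and $p''$ in $[0,\ell-1]$. If $\ell=0$, then $p''=0$ and the first case applies.

Let $\ell>0$, and let $u\ne0$ be the coefficient of $z^0$ in $p'$. The coefficient of $z^\ell$ is $u^\sigma\Delta$, and $pp^*=1$ gives $u^\sigma\Delta u^*=0$. By the Fejér–Riesz theorem, $uu^*=gg^*$ for some $g\in\mathbb F(w)$. Put $v=u/g$. The two rows
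$$(v\pm v^\sigma\Delta)/\sqrt2$$
form a paraunitary matrix of type $(\Delta_0,\Delta)$. By the first case and the reduction to one row, it has an extension $V$ independent of $z$.

The coefficients of $z^0$ and $z^\ell$ in $p'V^*$ are
$$\frac g{\sqrt2}(1,1,0,\dots,0),\qquad \frac{g^\sigma}{\sqrt2}(1,-1,0,\dots,0).$$
Multiply the first two columns by $H_1\operatorname{diag}(1,z^{-1})H_1$, which has type $(z^\ell\Delta_0,z^{\ell-1}\Delta_0)$. All nonzero entries now have length less than $\ell$. ∎

By Lemma 2.1(2), any symmetric extension over $\mathcal A$ satisfies $\operatorname{ind}D_3=\operatorname{ind}D_2-\operatorname{ind}D_1$. Consequently,
$$\kappa\le s-r,\quad\text{with equality exactly when $D_3$ is reduced.}\tag{2.2}$$

If $P$ and its patterns depend only on $z$, we may set $w=1$ in the extension. This recovers the existence assertion of the univariate theorem in [2].

### 2.3. Pole Removal

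Fix $\omega\ne0$ with $|\omega|\ne1$, and put
$$\Omega=\{\omega,\bar\omega,1/\omega,1/\bar\omega\},\qquad t=w-\omega,\qquad \Bbbk=\mathbb F(\omega).$$
Expansion at $\omega$ embeds $\mathcal A$ in $\mathcal L=\Bbbk((t))[z^{\pm1}]$. A matrix is *regular* if its entries lie in $\mathcal O=\Bbbk[[t]][z^{\pm1}]$. The order $\operatorname{ord}X$ is the least exponent of $t$ occurring in $X$.

If a matrix $X$ over $\mathcal A$ has a type, its set of poles is invariant under inversion. Also, $X$ has a pole at $1/\bar\omega$ exactly when $X^*$ has one at $\omega$. Hence, for such $X$,
$$X\text{ and }X^*\text{ regular}\quad\Longrightarrow\quad X\text{ has no pole in }\Omega.\tag{2.3}$$

There are three cases, corresponding to orthogonal, unitary and linear groups.

- **(O)** $\mathbb F=\mathbb R$. Put $X^\dagger=X^T$, even if $\Bbbk=\mathbb C$.
- **(U)** $\mathbb F=\mathbb C$ and $\omega$ is real. Put $X^\dagger=\bar X^T$, where conjugation fixes $z$ and $t$.
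- **(L)** $\mathbb F=\mathbb C$ and $\omega$ is not real.

Let $\Gamma(D)$ be the group of paraunitary matrices over $\mathcal A$ of type $(D,D)$ whose poles all lie in $\Omega$. The following key statement is proved in Section 4.

**Proposition 2.4.** *Let $D$ be an $n\times n$ pattern that is not reduced, and let $X\in\mathcal L^{n\times s}$ have rank $n$. In cases (O) and (U), assume that $X^\dagger DX$ is regular. Then $UX$ is regular for some $U\in\Gamma(D)$. In case (L), one can also require that $UX$ have rank $n$ modulo $t$.*

**Corollary 2.5.** *Let $Q$ be paraunitary over $\mathcal A$ of type $(D,D')$. Suppose that $D$ is not reduced and that $Q^*Q$ has entries in $\mathcal R$. Then $UQ$ has entries in $\mathcal R$ for some paraunitary $U$ over $\mathcal A$ of type $(D,D)$.*

*Proof.* Let $\omega$ be a pole of $Q$. By Lemma 2.1, $|\omega|\ne1$. In cases (O) and (U), formula (2.1) gives $Q^\dagger DQ=D'Q^*Q$, which is regular. Proposition 2.4 therefore gives a regular matrix $Q'=UQ$.

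The matrix $Q'^*$ is regular too. In cases (O) and (U), this follows from (2.1). In case (L), $Q'$ has a right inverse over $\mathbb C(z)[[t]]$, and $Q'^*Q'=Q^*Q$ is regular.

By (2.3), $Q'$ has no pole in $\Omega$, and no pole has been introduced elsewhere. Repeat until no poles remain. ∎

## 3. Application to Bivariate Filter Banks and Orthonormal Multiwavelets with Symmetry

Let $\mathsf M$ be a $2\times2$ integer dilation matrix, let $m=|\det\mathsf M|$, and write $\zeta=(z,w)$. Let $\gamma$ run over fixed representatives of $\mathbb Z^2/\mathsf M\mathbb Z^2$. A finitely supported filter $a:\mathbb Z^2\to\mathbb F^{r\times r}$ has the $r\times mr$ polyphase matrix
$$[P_a]_{\ell,(\gamma,j)}=\sqrt m\sum_{k\in\mathbb Z^2}[a(\gamma+\mathsf Mk)]_{\ell j}\,\zeta^k.$$
A filter $a_0$ is *orthogonal* if $P_{a_0}$ is paraunitary. As in [2], it *has symmetry* if
$$[a_0(\mathsf Mc_\ell-c_j-k)]_{\ell j}=\varepsilon_\ell\varepsilon_j[a_0(k)]_{\ell j}\tag{3.1}$$
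for signs $\varepsilon_j$ and points $c_j\in\mathbb R^2$ with all $\mathsf Mc_\ell-c_j\in\mathbb Z^2$.

**Theorem 3.** *Suppose that $m\ge5$ or that all entries of $\mathsf M$ are even. This includes every scalar dilation. For each orthogonal filter $a_0$ satisfying (3.1), there are finitely supported filters $a_1,\dots,a_{m-1}$ over $\mathbb F$ such that $P_{a_0},\dots,P_{a_{m-1}}$ together form a square paraunitary matrix and*
$$[a_\nu(\mathsf Mc^\nu_\ell-c_j-k)]_{\ell j}=\varepsilon^\nu_\ell\varepsilon_j[a_\nu(k)]_{\ell j}\tag{3.2}$$
*for some signs $\varepsilon^\nu_\ell$ and points $c^\nu_\ell\in c_1+\mathbb Z^2$.*

*Proof.* Put $k_\ell=c_\ell-c_1\in\mathbb Z^2$. For each $(\gamma,j)$ write
$$\mathsf Mc_1-c_j=\gamma+\gamma'+\mathsf M\mu,$$
with $\gamma'$ a representative and $\mu\in\mathbb Z^2$. For fixed $j$, the map $\gamma\mapsto\gamma'$ is an involution that preserves $\mu$. Condition (3.1) is equivalent to
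$$\varepsilon_\ell\zeta^{-k_\ell}[P_{a_0}]_{\ell,(\gamma,j)}=[P_{a_0}^\sigma]_{\ell,(\gamma',j)}\,\varepsilon_j\zeta^\mu.\tag{3.3}$$
Thus $P_{a_0}$ has type $(D_1,\Sigma)$, where $D_1=\operatorname{diag}(\varepsilon_\ell\zeta^{-k_\ell})$ and $\Sigma$ is a block pattern. By Lemma 2.1, a right multiplication replaces $\Sigma$ by a pattern $D_2$ with the same index. It suffices to verify (a) or (b) of Theorem 1. Undoing that multiplication and reading (3.3) backwards for the new rows then gives (3.2).

Only pairs with $\gamma=\gamma'$ contribute to $\operatorname{ind}\Sigma$. For each $j$ there are $0$ or $f$ of them, where $f$ is the order of the $2$-torsion subgroup of $\mathbb Z^2/\mathsf M\mathbb Z^2$. Hence $\kappa\le(f+1)r$. Now $f\in\{1,2,4\}$ and $f$ divides $m$. So $m\ge5$ implies $f+1<m-1$, and (a) holds.

In the remaining case, $m=4$ and $\mathsf M/2$ is unimodular. Let
$$\mathcal I=\{j:\mathsf Mc_1-c_j\in2\mathbb Z^2\},\qquad e=\sum_{j\in\mathcal I}\varepsilon_j.$$
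For $j\notin\mathcal I$, no $\gamma$ is fixed. For $j\in\mathcal I$, all four are fixed, and $\mu$ runs through the four classes modulo $2$. Thus $\operatorname{ind}\Sigma=e(1+z+w+zw)$.

The set $\mathcal I$ consists of all $j$ for which $k_j$ lies in one particular class modulo $2$. The coefficient of $\operatorname{ind}D_1$ at that class is $e$. Therefore
$$\kappa\le3|e|+r-|\mathcal I|\le3r.$$
Either (a) holds, or $|e|=r$ and (b) holds. ∎

Suppose that $a_0$ comes from a multiresolution analysis with a compactly supported orthonormal refinable vector $\phi$ satisfying $\phi_j(c_j-\cdot)=\varepsilon_j\phi_j$. Then
$$\psi^\nu=m\sum_ka_\nu(k)\,\phi(\mathsf M\cdot-k),\qquad 1\le\nu<m,$$
are compactly supported orthonormal multiwavelets. By (3.2), they satisfy $\psi^\nu_\ell(c^\nu_\ell-\cdot)=\varepsilon^\nu_\ell\psi^\nu_\ell$.

**Example 1 (no symmetric extension).** Put
$$g=1-w^{-1},\qquad x=gg^\sigma=g+g^\sigma=2-w-w^{-1},$$
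$$u=\Big(\frac{1-g^2}2,\ \frac{1+g^2}2,\ g\Big),\qquad \Delta=\operatorname{diag}(1,-1,1).$$
Then $u\Delta u^T=0$ and $2uu^*=(1+x)^2$. Since $(1+x)^2+6(4-x)+x(4-x)=25$, the real $1\times5$ row
$$p=\tfrac15\big(u+zu^\sigma\Delta,\ \sqrt6\,(1+w),\ w-w^{-1}\big)$$
is paraunitary. Its type is $(1,D_2)$ with $D_2=\operatorname{diag}(z,-z,z,w,-1)$. Here $\kappa=\|z+w-2\|=4=s-r$.

The row
$$q=\frac1{1+x}\big({-x},\ w-w^{-1},\ 1-x,\ 0,\ 0\big)$$
has type $(z,D_2)$ and satisfies $qq^*=1$ and $qp^*=0$. Extend the two rows $p,q$ over $\mathcal A$ by Proposition 2.3. The index forces the normalized $D_3$ to be $\operatorname{diag}(z,w,-1,-1)$, up to order. So $Q_1=q$, and
$$[K_1]_{33}=\Big(\frac{1-x}{1+x}\Big)^2\notin\mathcal R.$$
By Theorem 2, $p$ has no symmetric extension, even with complex coefficients.

No entry of $p$ vanishes, so its patterns are unique up to a common factor. Thus no other choice of compatible symmetry helps. Additional variables do not help either, since they can be set equal to $1$. Hence assertions (i)–(iii) of the main theorem of [2] fail in every dimension at least two.

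**Example 2 (extension without support control).** The row $(p,1)/\sqrt2$ has $\kappa=3<5$, so it has a symmetric extension. Suppose that one satisfied (1.1). Its last column would consist of scalar multiples of monomials, which we make constant by shifting rows. The new rows with nonzero last entry then all have pattern $1$. A constant unitary transformation of these rows leaves only one nonzero last entry among them. The other four new rows would extend $p$, contradicting Example 1.

## 4. Proofs of Theorems 1 and 2

The main task is to prove Proposition 2.4. By Lemma 2.1 and (2.1), we may replace its pattern by
$$D=J\oplus\operatorname{diag}(d_3,\dots,d_n),$$
with the diagonal part normalized. In this section $e_j$ denotes a coordinate column and $e_{jk}$ a matrix unit.

Let $\mathcal G$ be the set of $g\in GL_n(\mathcal L)$ such that, for every $N$, some $U\in\Gamma(D)$ satisfies
$$U\equiv g,\qquad U^{-1}\equiv g^{-1}\pmod{t^N\mathcal O}.$$
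This is a group containing $\Gamma(D)$. It suffices to prove Proposition 2.4 with some $g\in\mathcal G$ in place of $U$, since $UX\equiv gX\pmod{t\mathcal O}$ for large $N$.

Two elements of $\Gamma(D)$ are
$$S=J\oplus I_{n-2},\qquad B=\operatorname{diag}(b,b^\sigma,1,\dots,1).$$
Here $b=(w-\omega)/(1-\bar\omega w)$, multiplied by $(w-\bar\omega)/(1-\omega w)$ if $\omega\notin\mathbb F$. Always $\operatorname{ord}b=1$. In cases (O) and (U), $b^\dagger=b$ and $b^\sigma=1/b$. In case (L), $\operatorname{ord}b^\sigma=0$.

In cases (O) and (U), define
$$E_j(c)=\exp(ce_{j1}-c^\dagger d_je_{2j})\quad(j\ge3),\qquad T(c)=I+ce_{21}\quad(c^\dagger=-c).$$
In case (O) the only matrix $T(c)$ is $I$. On a column $u$, the matrix $E_j(c)$ makes the simultaneous changes
$$u_j\mapsto u_j+cu_1,\qquad u_2\mapsto u_2-c^\dagger d_ju_j-\tfrac12c^\dagger c\,d_ju_1.$$
The $E_j(c)$ are the classical Eichler transformations. All of $S,B,E_j(c),T(c)$ preserve the form $u^\dagger Dv$.

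**Lemma 4.1.** *In cases (O) and (U), $\mathcal G$ contains $E_j(c)$ for all $c\in\mathcal O$, and $T(c)$ for all $c\in\mathcal L$ with $c^\dagger=-c$. In case (L), it contains $I+ce_{jk}$ for all $j\ne k$ and $c\in\mathcal O$.*

*Proof.* Yamabe's theorem [13] states that a path-connected subgroup of a finite-dimensional real Lie group is an immersed connected Lie subgroup. In particular, a group generated by one-parameter subgroups $\exp(\mathbb RY_i)$ contains $\exp Y$ for every real linear combination $Y$ of the $Y_i$.

For $j\ge3$ and $c\in\mathcal R$, put
$$Y_j(c)=ce_{j1}-\bar c\,d_je_{2j}-c^*e_{1j}+c^\sigma d_j^{-1}e_{j2}.$$
If $\mathbb F=\mathbb C$, also put
$$Z(c)=ce_{21}+c^\sigma e_{12},\qquad c\in i\,\mathbb R[z^{\pm1},w^{\pm1}].$$
These matrices depend real-linearly on $c$, have type $(D,D)$, and change sign under $*$.

If $c$ is a monomial or $i$ times a monomial, then $Y_j(c)^3=-2Y_j(c)$ and $Z(c)^3=-Z(c)$, whenever these matrices are defined. The corresponding one-parameter groups therefore consist of paraunitary matrices over $\mathcal R$ of type $(D,D)$.

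Fix $j$, $k$ and $N$. One diagonal matrix of powers of $z$ conjugates all the matrices $Y_j(z^k\varphi)$, $\varphi\in\mathbb F[w^{\pm1}]$, to matrices independent of $z$. Modulo $t^N$, they thus lie in a finite-dimensional real algebra. By Yamabe's theorem, the exponential of each of them in this algebra is the reduction of a paraunitary matrix over $\mathcal R$ of type $(D,D)$. The same holds for $Z(iz^k\varphi)$ with $\varphi$ real.

We now choose $\varphi$ by Hermite interpolation to order $N$. Let $h\in\Bbbk[[t]]$. Since $1/\omega\notin\{\omega,\bar\omega\}$, a real polynomial can have arbitrary jets over $\mathbb R(\omega)$ at $\omega$ and at $1/\omega$, independently.

In cases (O) and (U), take $\varphi\in\mathbb F[w]$ with jet $h$ at $\omega$ and jet $0$ at $1/\omega$. The exponential of $Y_j(z^k\varphi)$ is then $E_j(z^kh)$ modulo $t^N$. In case (U), the same choice with $h$ real, applied to $Z$, gives $T(iz^kh)$. These matrices lie in $GL_n(\mathcal O)$, so their inverses are approximated too. Hence they lie in $\mathcal G$.

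The map $T$ is additive, and $E_j(c)E_j(c')$ differs from $E_j(c+c')$ by a regular matrix $T(\cdot)$. This gives all parameters in $\mathcal O$. The identity $BT(c)B^{-1}=T(c/b^2)$ gives the remaining parameters for $T$.

In case (L), the four points of $\Omega$ are distinct. The jets of $\varphi,\bar\varphi,\varphi^\sigma,\varphi^*$ at $\omega$ can therefore be prescribed independently. Thus $Y_j$ gives $I+ce_{j1}$ and $I+ce_{1j}$ for $j\ge3$. A real $\varphi$ with jet $-ih$ at $\omega$ and jet $0$ at $1/\omega$, used in $Z$, gives $I+z^khe_{21}$. Conjugation by $S$ gives $I+z^khe_{12}$. Products and commutators give all other elementary matrices. ∎

The next lemma is a Euclidean algorithm for isotropic vectors.

**Lemma 4.2.** *In case (O) or (U), let $0\ne u\in\Bbbk[z^{\pm1}]^n$ satisfy $u^\dagger D(z,\omega)u=0$. Some product of matrices $S,E_j(c),T(c)$, with $c\in\Bbbk[z^{\pm1}]$ and evaluated at $t=0$, maps $u$ to a multiple of $e_1$.*

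*Proof.* The orbit of $u$ contains a vector with nonzero first entry. Indeed, if $u_1=u_2=0$, some $E_j(1)$ makes $u_2\ne0$, and $S$ interchanges the first two entries. Replace $u$ by such a vector with $\ell=\operatorname{len}u_1$ minimal.

By division with remainder, the $E_j(c)$ let us arrange that each $u_j$, $j\ge3$, is supported in $[0,\ell-1]$. For $\ell=0$ this means $u_j=0$. Since $\deg_zd_j\in\{0,1\}$,
$$u_1^\dagger u_2+u_2^\dagger u_1=-\sum_{j\ge3}d_j(z,\omega)\,u_j^\dagger u_j$$
is supported in $[0,2\ell-1]$.

In case (O), it follows that $u_1^\dagger u_2$ is supported there. In case (U), this holds for its coefficientwise real part. A matrix $T(c)$ changes the imaginary part by any multiple, in $\mathbb R[z^{\pm1}]$, of $u_1^\dagger u_1$, which has length $2\ell$. So in both cases we may assume that $u_1^\dagger u_2$ is supported in $[0,2\ell-1]$.

If $u_2\ne0$, then $\operatorname{len}u_2<\ell$, and applying $S$ contradicts minimality. Hence $u_2=0$.

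Suppose that $u_j\ne0$ for some $j\ge3$. The matrices $SE_j(c)S$ add arbitrary multiples of $u_j$ to $u_1$. We can thus make $u_1$ nonzero of length at most $\operatorname{len}u_j<\ell$, again a contradiction. ∎

*Proof of Proposition 2.4.* **Case (L).** A product of $n$ conjugates of $B$ by signed permutation matrices in $\mathcal G$ equals $t$ times an invertible regular diagonal matrix. Using a power of it, we may assume that $X$ is regular.

If $X$ has rank less than $n$ modulo $t$, elementary row operations over the Euclidean ring $\mathbb C[z^{\pm1}]$ make its first row divisible by $t$. Multiplication by $B^{-1}$ then keeps $X$ regular and lowers the least order of its $n\times n$ minors by one. After finitely many steps that order is zero.

**Cases (O) and (U).** Let $\mathcal V=\Bbbk(z)[[t]]$, and let $\Lambda$ be the $\mathcal V$-span of the columns of $X$. By hypothesis,
$$\xi^\dagger D\eta\in\mathcal V\qquad(\xi,\eta\in\Lambda).\tag{4.1}$$
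The number
$$\delta(X)=\dim_{\Bbbk(z)}\Lambda/(\Lambda\cap\mathcal V^n)$$
is finite, and it vanishes exactly when $X$ is regular. If it is positive, we shall lower it by an element of $\mathcal G$ that preserves the form. This suffices, by induction.

Multiplying a column of $X$ by a nonnegative power of $t$, we obtain
$$\eta=t^{-1}u+y\in\Lambda,\qquad 0\ne u\in\Bbbk[z^{\pm1}]^n,\quad y\in\mathcal O^n.$$
By (4.1), $u$ satisfies the hypothesis of Lemma 4.2. The matrices in that lemma lie in $\mathcal G\cap GL_n(\mathcal O)$, so they do not change $\delta$. We may therefore assume that $u=\alpha e_1$ with $\alpha\ne0$.

Put $\beta=y_2|_{t=0}$. Apply (4.1) to $\eta$ and a vector of $\Lambda\cap\mathcal V^n$, and then to $\eta$ and itself. This gives
$$\Lambda\cap\mathcal V^n\subseteq\Lambda':=\{\xi\in\mathcal V^n:\xi_2\in t\mathcal V\},\qquad \alpha^\dagger\beta+\beta^\dagger\alpha=0.$$

In case (O), this forces $\beta=0$, and we put $g_0=I$.

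In case (U), it shows that $(\alpha,\beta)$ is proportional over $\mathbb C(z)$ to $(\rho_1,i\rho_2)$, with $\rho_1,\rho_2\in\mathbb R[z]$. For $c\in i\,\mathbb R[z]$, the matrices $T(tc)$ and $ST(c/t)S$ belong to $\mathcal G$ and preserve $\Lambda'$. They preserve the shape $\eta=t^{-1}\alpha e_1+y$, and they act by
$$(\alpha,\beta)\mapsto(\alpha,\beta+c\alpha),\qquad(\alpha,\beta)\mapsto(\alpha+c\beta,\beta).$$
By the Euclidean algorithm in $\mathbb R[z]$, some product $g_0$ of these matrices makes $\beta=0$.

In both cases, $g=Bg_0$ maps $\Lambda'$ and $\eta$ into $\mathcal V^n$. Hence $\Lambda\cap g^{-1}\mathcal V^n$ strictly contains $\Lambda\cap\mathcal V^n$, and $\delta(gX)<\delta(X)$. ∎

*Proof of Theorem 2.* By (2.2), $D_3$ is reduced. Let $Q'$ be the new rows of another symmetric extension over $\mathcal A$, again with normalized pattern. Since $Q'^*Q'=I-P^*P=Q^*Q$, the square matrix $W=Q'Q^*$ is paraunitary and $Q'=WQ$.

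By Lemma 2.2, $W$ is independent of $z$ and does not mix the two classes of rows. So $K_0$ and $K_1$ do not depend on the extension. This proves necessity in (1). If both extensions have entries in $\mathcal R$, then $W$ is constant by the same lemma, which proves (2).

For sufficiency in (1), fix $c$ with $Q_c$ nonempty. Write the row pattern of $Q_c$ as $z^c\Delta$, and let $C=Q_c(1,w)$. Then $CC^*=I$, and $C^*C=K_c(1,w)$ has entries in $\mathcal R$.

Apply Corollary 2.5 to $C\oplus I_2$, whose row pattern $\Delta\oplus\Delta_0$ is not reduced, and set $z=1$. We obtain a square paraunitary matrix $[U_1,U_2]$ over $\mathbb F(w)$, of type $(\Delta\oplus\Delta_0,\Delta\oplus\Delta_0)$. Here $U_2$ has two columns, and both $U_1C$ and $U_2$ are Laurent polynomial matrices.

By the univariate theorem, $U_2^*$ has a symmetric extension over $\mathbb F[w^{\pm1}]$. Let $R$ consist of its new rows, and put $W_c=RU_1$. This matrix is square, has type $(\Delta',\Delta)$ for some pattern $\Delta'$, and satisfies
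$$W_cW_c^*=R(I-U_2U_2^*)R^*=I.$$
Since $Q_c=CK_c$, the matrix $W_cQ_c=R(U_1C)K_c$ has entries in $\mathcal R$. Thus $P$, $W_0Q_0$ and $W_1Q_1$ form a symmetric extension.

For (3), let $Q$ have entries in $\mathcal R$. The identity $P_e^*P_e=I$ gives
$$\sum_jQ_{jk}^*Q_{jk}=1-\sum_{i=1}^rP_{ik}^*P_{ik}.$$
Order exponents by a linear form with rationally independent coefficients, and let $h(f)\ge0$ be its maximum on $\mathcal N(f)$. For $f\ne0$, the leading exponent of $f^*f$ has value $2h(f)$. Property (N) applies to the left side, so
$$\max_jh(Q_{jk})\le\max_ih(P_{ik}).$$
Such linear forms are dense, and (1.1) follows. ∎

*Proof of Theorem 1.* Put $n=s-r$. The inequality $\kappa\le n$ is necessary by (2.2). Conversely, suppose that it holds. Since $\kappa\equiv n\pmod2$, there is a normalized pattern $D_3$ of size $n$ and index $\operatorname{ind}D_2-\operatorname{ind}D_1$. Lemma 2.1 gives a square paraunitary matrix $G$ over $\mathcal R$ of type $(D_1\oplus D_3,D_2)$. Its first $r$ rows have type $(D_1,D_2)$.

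**Sufficiency of (a)–(c).** Given $P$, take a symmetric extension over $\mathcal A$ with $D_3$ normalized. The matrix $Q^*Q=I-P^*P$ has entries in $\mathcal R$.

Under (a), $D_3$ is not reduced, and Corollary 2.5 gives the extension.

Under (b), normalize $D_1$ and $D_2$. By Lemma 2.2, $P$ becomes constant, and it is block diagonal when equal pattern entries are grouped together. Complete each block to a constant unitary matrix.

Under (c), we may assume that $\kappa=n\ge1$. By Theorem 2 and Lemma 2.1(2), it suffices to show that $K_0,K_1$ are regular at each $\omega\ne0$ with $|\omega|\ne1$. Note that setting $z=1$ cannot decrease an order.

If $n=1$, then $\operatorname{ord}Q^*+\operatorname{ord}Q=\operatorname{ord}(Q^*Q)\ge0$, and the claim follows.

Let $n=2$ and $\mathbb F=\mathbb R$, so that $Q^TD_3Q$ is regular. Suppose first that the two entries of $D_3$ have different $z$-exponents. Comparing parities of degrees shows that $u^TD_3(z,\omega)u\ne0$ for all nonzero $u\in\mathbb C[z^{\pm1}]^2$. So no column of $Q$ has a pole.

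Otherwise $D_3=z^cC^TJC$ for some $C\in GL_2(\mathbb C[[t]])$. Let $q_1,q_2$ be the rows of $CQ$. Then $q_1^Tq_2+q_2^Tq_1$ is regular. The symmetrized product of two nonzero vectors is nonzero, so $\operatorname{ord}q_1+\operatorname{ord}q_2\ge0$. By (2.1),
$$K_c=D_2(1,w)^{-1}\big((q_1|_{z=1})^Tq_2+(q_2|_{z=1})^Tq_1\big),$$
and this matrix is regular.

**Necessity.** Suppose that (a)–(c) all fail. Then $D_3$ is reduced, whereas $D=D_1\oplus D_3$ is not. Fix a nonreal $\omega$ with $|\omega|\ne1$.

We choose $g\in GL_n(\mathcal L)$ that is not regular and satisfies $g|_{z=1}=I$. If $\mathbb F=\mathbb R$, we also require $g^TD_3g=D_3$.

- If $\mathbb F=\mathbb C$, then $n\ge2$. Take $g=I+(z-1)t^{-1}e_{12}$.
- If $\mathbb F=\mathbb R$, then $n\ge3$. Two entries of $D_3$, say $d_1,d_2$, have the same $z$-exponent. Choose $\mu\in\mathbb C[[t]]$ with $d_1+\mu^2d_2=0$, and put
$$v=e_1+\mu e_2,\qquad A=(ve_3^T-e_3v^T)D_3.$$
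Then $A^3=0$ and $D_3A$ is antisymmetric. Take $g=\exp((z-1)t^{-1}A)$. It is not regular, because $ge_3=e_3+(z-1)t^{-1}d_3v$.

Apply Proposition 2.4 to $X=I_r\oplus g$. It gives $U\in\Gamma(D)$ such that $Y=UX$ is regular. The inverse of $Y$ is regular as well. This follows from the rank assertion if $\mathbb F=\mathbb C$, and from $Y^TDY=D$ if $\mathbb F=\mathbb R$. Write
$$U^*=XY^{-1}=\begin{bmatrix}P\\Q\end{bmatrix}.$$
Both $P=[I_r,0]\,Y^{-1}$ and $P^*=Y[I_r,0]^T$ are regular. By (2.3) and the definition of $\Gamma(D)$, the matrix $P$ has no poles. It is therefore paraunitary over $\mathcal R$, of type $(D_1,D)$.

Suppose that $P$ had a symmetric extension $P_e$, and normalize the pattern of its new rows. As in the proof of Theorem 2, those rows equal $WQ$ with $W$ independent of $z$. Hence
$$P_eY=I_r\oplus Wg.$$
Both $P_e$ and $Y$ lie in $GL_s(\mathcal O)$, so $Wg\in GL_n(\mathcal O)$. Setting $z=1$ gives $W\in GL_n(\mathbb C[[t]])$. Then $g$ is regular, a contradiction.

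Thus $PG$ is paraunitary of type $(D_1,D_2)$ and has no symmetric extension. ∎
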